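# The critical Moser–Trudinger inequality for orthonormal systems and its large-N constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_1,\dots,u_N\in H^1_0(\Omega)$, $\Omega\subset\mathbb R^2$, have orthonormal gradients, and let $\rho=\sum|u_n|^2$. We prove that $\int_\Omega e^{4\pi\rho}\le 2000\,N|\Omega|$. Earlier bounds required an exponent below $4\pi$ or a factor $1/\rho$ in the integrand. The inequality extends to every dimension, to Schrödinger operators, to the whole space and to singular measures. We also find the asymptotics of the best constant as $N\to\infty$, for every exponent up to the critical one, in terms of the Robin function and a universal prefactor. In the plane this prefactor has its explicit semiclassical value up to a threshold exponent in $(0,4\pi)$ and is strictly larger beyond it.

## 1. Introduction

### 1.1 Setting and previous results

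Let $d\ge1$ and $s=d/2$. Let $\omega_d$ be the volume of the unit ball, and put
$$\beta=(2\pi)^d/\omega_d\qquad(\beta=4\pi\text{ if }d=2).$$
We write $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, $d^*\xi=(2\pi)^{-d}d\xi$ and $\mathcal E[u]=\int|\xi|^d|\hat u|^2d^*\xi$. As in [ANN], $H^s_0(\Omega)$ consists of the functions in $H^s(\mathbb R^d)$ that vanish a.e. outside $\Omega$. It contains the closure of $C_c^\infty(\Omega)$, and equals it for Lipschitz domains. The operator of the form $\mathcal E$ on this space is denoted by $T_\Omega$.

A family $u_1,\dots,u_N$ is *admissible* for a positive form $\mathfrak q$ if $\mathfrak q[\sum c_nu_n]\le\sum|c_n|^2$ for all $c\in\mathbb C^N$. Orthonormal families are admissible. If $L$ is the operator of $\mathfrak q$, admissibility is equivalent to the condition $\sum|u_n\rangle\langle u_n|\le L^{-1}$ of [ANN]. We always write $\rho=\sum|u_n|^2$.

For $N=1$, the critical inequalities go back to Moser [Mo] and Adams [Ad]. See Ruf [Ruf] for the whole plane and Fontana–Morpurgo [FM] for general measures. For systems, the best results we know are the following.

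* Frank and Laptev [FL], building on Solomyak [So], obtained $|\Omega|^{-1}\int_\Omega e^{\alpha\rho/\ln N}\le C$ in the plane, for some $\alpha>0$.

* Arora, Nam and Nguyen [ANN] proved, for $d=2$ and $0<\varepsilon\le1/4$,
$$\frac1{|\Omega|}\int_\Omega e^{4\pi(1-\varepsilon)\rho}\le\frac{e^8}{\varepsilon^4}N.\tag{1.1}$$
For every $d$, every $\alpha>0$ and large $N$, they also proved
$$\frac1{|\Omega|}\int_\Omega e^{\alpha\rho/\ln N}\le\exp\Big(\frac\alpha\beta\Big[1+C\frac{\ln\ln N}{\ln N}\Big]\Big).\tag{1.2}$$
For $T_\Omega-V$ their error term is $C(\ln N)^{-t}$, with some $t<1$.

* Nguyen and Tran [NT] recently reached the exponent $4\pi$ at the cost of a denominator. For $H^1(\mathbb R^2)$-orthonormal families they proved
$$\int_{\mathbb R^2}\frac{e^{4\pi\rho}-1-4\pi\rho}{\rho}\le C\Big(N-1+\int_{\mathbb R^2}\rho\Big).\tag{1.3}$$
Without the denominator, their bound needs the exponent $4\pi(1-\varepsilon)$ and carries a factor $1/\varepsilon$.

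Bounds for systems with respect to singular measures, in the noncritical range $s<d/2$, are in [BRT].

### 1.2 New results

Let $\gamma$ be Euler's constant and $\psi=\Gamma'/\Gamma$. Define the *semiclassical constant*
$$\kappa_{\rm sc}=2^{-d}\beta\,\exp\Big(\frac d2\big(\gamma-\psi(d/2)\big)\Big).$$
For $d=2$ it equals $\pi e^{2\gamma}=9.96\ldots$

**Theorem 1.** (a) *Let $\Omega\subset\mathbb R^d$ be open with finite measure. Every $\mathcal E$-admissible family in $H_0^s(\Omega)$ satisfies*
$$\frac1{|\Omega|}\int_\Omega e^{\beta\rho}\,dx\le C_dN,\qquad C_d=\frac{2e^3(1+2^{d+3})(e\sqrt d)^d}{\kappa_{\rm sc}}.\tag{1.4}$$
*In particular $C_2<2000$. The exponent $\beta$ and the linear growth in $N$ are optimal.*

(b) *Let $\Omega$ be bounded and let $V\in L^p(\Omega)$ be real, with $p>1$. Suppose that $\mathfrak q[u]=\mathcal E[u]-\int V|u|^2$ is positive on $H^s_0(\Omega)\setminus\{0\}$. Then (1.4) holds for $\mathfrak q$-admissible families, with a constant depending on $\Omega$ and $V$.*

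Since $2000<e^8$, inequality (1.1) remains true with $\varepsilon=0$ in the exponent and the factor $\varepsilon^{-4}$ deleted. By Jensen's inequality, the error term in (1.2) becomes $C/\ln N$, with or without a potential.

For $0<\delta\le d$, consider Borel measures satisfying
$$\mu(Q)\le A\ell^\delta\quad\text{for every cube $Q$ of side $\ell\le1$, in any orientation.}\tag{1.5}$$

**Theorem 2.** *Assume (1.5). Every family in $H^s(\mathbb R^d)$ that is admissible for $\mathcal E[u]+\|u\|_2^2$ satisfies*
$$\int_{\mathbb R^d}\big(e^{\frac\delta d\beta\rho}-1\big)\,d\mu\le C_{d,\delta}\,AN,$$
*where the $u_n$ are understood as traces. In particular, $H^1(\mathbb R^2)$-orthonormal families satisfy $\int_{\mathbb R^2}(e^{4\pi\rho}-1)\le CN$.*

This removes the denominator from (1.3) for every $N\ge2$.

Now let $\Omega$ be a bounded Lipschitz domain. For $0<\theta\le1$ put
$$S_N(\theta)=\sup\int_\Omega e^{\theta\beta\rho}\,dx,$$
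where the supremum is over $\mathcal E$-orthonormal families of $N$ functions in $H^s_0(\Omega)$. Admissible families give the same value, by (4.1) below. The *Robin function* is
$$g_\Omega(x)=\lim_{y\to x}\big(\beta\,T_\Omega^{-1}(x,y)+d\ln|x-y|\big).$$
For a simply connected planar domain, $e^{g_\Omega}$ is the square of the conformal radius.

**Theorem 3.** *There is a continuous nondecreasing function $\kappa:(0,1]\to(0,\infty)$, depending only on $d$, such that for every bounded Lipschitz domain*
$$\lim_{N\to\infty}\frac{S_N(\theta)}{N^\theta}=\kappa(\theta)^\theta\Big(\int_\Omega e^{\frac\theta{1-\theta}g_\Omega}\Big)^{1-\theta}\quad(\theta<1),\qquad\lim_{N\to\infty}\frac{S_N(1)}N=\kappa(1)\sup_\Omega e^{g_\Omega}.$$

**Theorem 4.** (a) *In every dimension, $\kappa(\theta)\to\kappa_{\rm sc}$ as $\theta\to0$.*

(b) *If $d\ge2$, there is $\theta_0>0$ such that $\kappa(\theta)=\kappa_{\rm sc}$ for all $\theta\le\theta_0$.*

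(c) *If $d=2$, then $\kappa(1)\ge\pi^3/e=11.40\ldots>\kappa_{\rm sc}$. Hence there is $\theta_c\in(0,1)$ such that $\kappa(\theta)=\pi e^{2\gamma}$ if and only if $\theta\le\theta_c$.*

The last theorem identifies the exact second term in (1.2).

**Theorem 5.** *For every bounded Lipschitz domain and every $\alpha>0$, as $N\to\infty$,*
$$\sup\frac1{|\Omega|}\int_\Omega e^{\alpha\rho/\ln N}=\exp\Big(\frac\alpha\beta\Big[1+\frac{c_\Omega+o(1)}{\ln N}\Big]\Big),\qquad c_\Omega=\ln\frac{\kappa_{\rm sc}}{|\Omega|}+\frac1{|\Omega|}\int_\Omega g_\Omega .$$

We do not determine $\theta_c$, or the values of $\kappa$ above it. The constant $C_d$ is not claimed to be optimal.

### 1.3 Method

The proofs in [ANN, NT] use Rumin's method [Ru]. We instead prove a dual inequality on metric trees, through a differential inequality in the spectral parameter, and then average over random dyadic grids.

Several ingredients are borrowed. The piercing argument for subtrees in Section 2 is classical in combinatorics. Averaging tree kernels is the idea behind the modified branching random walk of Bramson and Zeitouni [BZ]. Comparing logarithmic kernels modulo continuous positive ones is in the spirit of [JSW]. Lemma 6.1 adapts the proof of the positive-density Lieb–Thirring inequality of Frank, Lewin, Lieb and Seiringer [FLLS].

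## 2. An entropy inequality on trees

Let $\nu$ be a probability measure and $K$ a bounded positive semidefinite kernel. We write $\|K\|_{N,\nu}$ for the sum of the $N$ largest eigenvalues of $K$ on $L^2(\nu)$. By Ky Fan's principle, it is the supremum of $\sum\langle f_j,Kf_j\rangle$ over orthonormal families of at most $N$ functions. It is therefore monotone and sublinear in $K$.

For $\nu\ll\mu$ let $\operatorname{Ent}(\nu|\mu)=\int\ln\frac{d\nu}{d\mu}\,d\nu$. For bounded $f$, Jensen's inequality gives
$$\int f\,d\nu\le\operatorname{Ent}(\nu|\mu)+\ln\int e^f d\mu,\tag{2.1}$$
with equality when $\nu$ is proportional to $e^f\mu$.

Let $\mathcal T$ be a finite metric tree with root $o$. We write $|p|$ for the distance from $o$ to $p$, and $x\wedge y$ for the last common point of the paths $[o,x]$ and $[o,y]$. Put $\mathcal T_p=\{x:p\in[o,x]\}$.

**Proposition 2.1.** *Let $\mu$ be a finite measure on $\mathcal T$ with $\mu(\mathcal T_p)\le Ae^{-|p|}$ for all $p\ne o$. For every probability measure $\nu\ll\mu$ and every $N\ge1$,*
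$$\big\|\,|x\wedge y|\,\big\|_{N,\nu}\le\operatorname{Ent}(\nu|\mu)+1+\ln\big(\mu(\mathcal T)+8AN\big).$$

*Proof.* We may assume that $H=\operatorname{Ent}(\nu|\mu)$ is finite. Let $\mathcal H$ be the space of absolutely continuous functions on $\mathcal T$ with $u(o)=0$ and $\|u\|^2=\int_{\mathcal T}|u'|^2<\infty$. Its reproducing kernel is $|x\wedge y|$. Hence the nonzero eigenvalues $k_1\ge k_2\ge\cdots$ of this kernel on $L^2(\nu)$ are those of the trace class operator $B$ on $\mathcal H$ defined by $\langle u,Bu\rangle=\int|u|^2d\nu$. For $\tau>0$ put
$$n(\tau)=\#\{j:k_j>\tau\},\qquad F(\tau)=\sum_j(k_j-\tau)_+.$$

**Step 1.** *There is a set $S$ of at most $n=n(\tau)$ points such that*
$$\int|u|^2d\nu\le\tau\|u\|^2\tag{2.2}$$
*for every $u\in\mathcal H$ vanishing on $S$.*

Call a compact connected set *heavy* if it contains the support of a function violating (2.2). Functions with disjoint supports are orthogonal for both forms. By the min–max principle, there are at most $n$ pairwise disjoint heavy sets.

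Consider finitely many heavy sets. Each has a unique point closest to $o$. Select a set for which this point $p$ is farthest from $o$. Every set of the family that meets the selected set contains $p$. Discard all sets containing $p$ and repeat. The selected sets are disjoint, so we obtain at most $n$ points that meet every set of the family. By compactness of $\mathcal T^n$, some set $S$ of at most $n$ points meets all heavy sets.

Suppose that $u$ vanishes on $S$ and violates (2.2). Then $v=(|u|-\varepsilon)_+$ violates (2.2) for small $\varepsilon$. Both forms are additive over the components $U$ of $\{v>0\}$, so some $v1_U$ violates (2.2). Then $\overline U$ is heavy and misses $S$, a contradiction.

**Step 2.** *We have*
$$F(\tau)\le H+\ln\big(\mu(\mathcal T)+8An(\tau)\big).\tag{2.3}$$

Cut the subtree spanned by $S\cup\{o\}$ at the points of $S\cup\{o\}$ and at its own branch points. This gives at most $2n$ segments $I$, of lengths $L_I$, which we orient away from $o$. Define $e_I\in\mathcal H$ by $e_I'=L_I^{-1/2}1_I$. These functions are orthonormal, and every function orthogonal to all of them vanishes on $S$.

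By Step 1 and the min–max principle, the $j$-th eigenvalue of the compression of $B$ to $\{e_I\}^\perp$ is at most $\min(k_j,\tau)$. Therefore
$$F(\tau)=\operatorname{Tr}B-\sum_j\min(k_j,\tau)\le\sum_I\langle e_I,Be_I\rangle=\int f\,d\nu,\qquad f=\sum_Ie_I^2.$$

The derivative of $f$ vanishes off the segments. If $I$ starts at distance $a$ from $o$, then $f=a+t^2/L_I$ at the point of $I$ at distance $a+t$ from $o$. By Fubini's theorem,
$$\int e^fd\mu=\mu(\mathcal T)+\int_{\mathcal T}(e^f)'(p)\,\mu(\mathcal T_p)\,dp\le\mu(\mathcal T)+A\sum_I\int_0^{L_I}\frac{2t}{L_I}e^{-t(L_I-t)/L_I}dt.$$
By the symmetry $t\leftrightarrow L_I-t$, each integral on the right equals
$$2\int_0^{L_I/2}e^{-t(L_I-t)/L_I}dt\le2\int_0^\infty e^{-t/2}dt=4.$$
Now (2.1) gives (2.3).

**Step 3.** The function $F$ is locally Lipschitz on $(0,\infty)$, and $F'=-n$ a.e. Hence $y=e^{H-F}$ is nondecreasing, and (2.3) reads
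$$1\le\mu(\mathcal T)\,y+8A\,y'\quad\text{a.e.}$$
Integrating over $(0,\tau)$ gives $\tau\le(\mu(\mathcal T)\tau+8A)\,y(\tau)$. That is,
$$F(\tau)\le H+\ln\big(\mu(\mathcal T)+8A/\tau\big).$$
Since $k_1+\dots+k_N\le N\tau+F(\tau)$, the choice $\tau=1/N$ finishes the proof. ∎

## 3. Proofs of Theorems 1 and 2

### 3.1 A reference kernel

Let $\chi$ be the average over rotations of $\prod_{i=1}^d(1-|x_i|)_+$. It is radial and continuous, it vanishes for $|x|\ge\sqrt d$, and
$$(1-\sqrt d\,|x|)_+\le\chi(x)\le1.$$
Its Fourier transform is the rotation average of $\prod_i\big(\sin(\xi_i/2)/(\xi_i/2)\big)^2$. Hence $0\le\hat\chi\le1=\hat\chi(0)$, $\int\hat\chi\,d^*\xi=1$, and $\int_{|\xi|>r}\hat\chi\,d^*\xi\le C/r$. Define the positive semidefinite convolution kernels
$$W_{a,b}(x)=d\int_a^b\chi(x/\ell)\frac{d\ell}\ell,\qquad W=W_{0,1}.$$

Put $\lambda=\lambda(\xi)=|\xi|^d/\beta$, so that $\int f(\lambda)\,d^*\xi=\int_0^\infty f(\lambda)\,d\lambda$. Polar coordinates give
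$$\hat W(\xi)=d\int_0^1\ell^{d-1}\hat\chi(\ell\xi)\,d\ell=\frac1\lambda\int_{|\eta|<|\xi|}\hat\chi\,d^*\eta.$$
Consequently
$$0<\hat W\le\min(1,1/\lambda),\qquad 1/\lambda-\hat W=O(|\xi|^{-d-1})\quad(|\xi|\to\infty).\tag{3.1}$$
Also $W(x)=d\int_{|x|}^\infty\chi(r)\,dr/r$. The bounds on $\chi$ show that the following limit exists and satisfies
$$w:=\lim_{x\to0}\big(W(x)+d\ln|x|\big)\ge-d\ln(e\sqrt d).\tag{3.2}$$

We claim that, as $\Lambda\to\infty$,
$$\int_{\lambda<\Lambda}\hat W\,d^*\xi=\ln(\kappa_{\rm sc}\Lambda)+w+o(1).\tag{3.3}$$
By the formula for Bessel potentials [AS], $b(\xi)=\beta(1+|\xi|^2)^{-d/2}$ is the Fourier transform of
$$d\,K_0(|x|)=-d\ln|x|+d(\ln2-\gamma)+o(1)\qquad(x\to0).$$
By (3.1), $b-\hat W$ is integrable, so its integral is $d(\ln2-\gamma)-w$. Substituting $t=|\xi|^2/(1+|\xi|^2)$ and using $\int_0^1\frac{t^{d/2-1}-1}{1-t}dt=-\psi(d/2)-\gamma$, we find
$$\int_{\lambda<\Lambda}b\,d^*\xi=\ln(\beta\Lambda)-\frac d2\big(\psi(d/2)+\gamma\big)+o(1).$$
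Subtracting proves (3.3).

### 3.2 Averaging over trees

**Proposition 3.1.** *Let $a(\xi)$ be bounded below by a positive constant, and suppose that $q=\int(\beta/a-\hat W)_+\,d^*\xi$ is finite. Let $\mu$ be a finite measure satisfying (1.5). Let $u_1,\dots,u_N$ be admissible for $\int a|\hat u|^2d^*\xi$ and have compactly supported Fourier transforms. Then*
$$\int e^{\frac\delta d\beta\rho}\,d\mu\le e^{1+q}\big(\mu(\mathbb R^d)+2^{3+\delta}AN\big).$$
*If $\mu$ is absolutely continuous, the support assumption can be dropped.*

*Proof.* Truncating the $\hat u_n$ to a ball preserves admissibility, so the last sentence follows from Fatou's lemma. We may assume that $\mu\ne0$ has compact support. Let $\nu$ be the probability measure proportional to $e^{\frac\delta d\beta\rho}\mu$.

Choose independently a uniform $O\in O(d)$, a uniform $z\in[0,1)^d$ and a uniform $U\in[0,1]$. The cubes of generation $j\ge0$ are
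$$2^{-U}O\big(z+2^{-j}(k+[0,1)^d)\big),\qquad k\in\mathbb Z^d.$$
Fix $J\ge1$. Form a tree from a root and the cubes of generations $0,\dots,J-1$ that meet $\operatorname{supp}\mu$. Join each cube to its parent, and each cube of generation $0$ to the root, by an edge of length $\delta\ln2$. Let $\pi(x)$ be the leaf whose cube contains $x$.

If $p$ lies on the edge ending at a cube of generation $j$, then
$$\pi_*\mu(\mathcal T_p)\le A2^{-j\delta}\le2^\delta Ae^{-|p|}.$$
The kernel $|\pi x\wedge\pi y|$ on $L^2(\nu)$ has the same nonzero eigenvalues as the tree kernel on $L^2(\pi_*\nu)$. By Jensen's inequality, $\operatorname{Ent}(\pi_*\nu|\pi_*\mu)\le\operatorname{Ent}(\nu|\mu)$. Proposition 2.1 thus gives
$$\big\|\,|\pi x\wedge\pi y|\,\big\|_{N,\nu}\le\operatorname{Ent}(\nu|\mu)+1+\ln\big(\mu(\mathbb R^d)+2^{3+\delta}AN\big).\tag{3.4}$$

Given $U$, two points $x,y$ lie in the same cube of generation $j$ with probability $\chi(2^{j+U}(x-y))$. Therefore, with $\varepsilon=2^{-J}$,
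$$\mathbb E\,|\pi x\wedge\pi y|=\delta\ln2\int_0^J\chi(2^t(x-y))\,dt=\frac\delta d\,W_{\varepsilon,1}(x-y).$$
By Ky Fan's principle, $\frac\delta d\|W_{\varepsilon,1}\|_{N,\nu}$ is also bounded by the right side of (3.4).

Let the $\hat u_n$ be supported in $\{|\xi|\le R\}$, and put $r_\varepsilon=(\beta/a-\hat W_{\varepsilon,1})_+1_{|\xi|\le R}$. For $f\in L^2(\nu)$, admissibility and the Cauchy–Schwarz inequality give
$$\beta\sum_n\Big|\int\bar u_nf\,d\nu\Big|^2=\beta\sup_{|c|=1}\Big|\int\overline{\textstyle\sum c_nu_n}\,f\,d\nu\Big|^2\le\int(\hat W_{\varepsilon,1}+r_\varepsilon)\,|\widehat{f\nu}|^2d^*\xi.$$
The left side is the form of an operator of rank at most $N$ and trace $\beta\int\rho\,d\nu$. The term with $r_\varepsilon$ is the form of a positive operator of trace $\int r_\varepsilon\,d^*\xi$. Hence
$$\beta\int\rho\,d\nu\le\|W_{\varepsilon,1}\|_{N,\nu}+\int r_\varepsilon\,d^*\xi.$$
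As $J\to\infty$, the last integral has a limit not exceeding $q$. Multiply by $\delta/d\le1$ and use the equality case of (2.1). ∎

### 3.3 Proof of Theorem 1

(a) The form $\mathcal E$ is dilation invariant, so assume $|\Omega|=1$. As in the argument of Li and Yau [LY], the bound $|\hat u|^2\le\|u\|_2^2$ gives $\int(1-\lambda)_+|\hat u|^2d^*\xi\le\frac12\|u\|_2^2$. Thus, on $H_0^s(\Omega)$,
$$\mathcal E[u]\ge\int a|\hat u|^2d^*\xi,\qquad a=\beta\big(\max(\lambda,1)-\tfrac12\big).$$
By (3.1), $\beta/a\ge\hat W$. Moreover $\int_{\lambda<\Lambda}(\beta/a)\,d^*\xi=2+\ln(2\Lambda-1)$ for $\Lambda\ge1$. By (3.3),
$$q=2+\ln2-\ln\kappa_{\rm sc}-w.$$
Apply Proposition 3.1 with $\mu=1_\Omega dx$, $\delta=d$ and $A=1$, and use (3.2). This proves (1.4). For $d=2$ the constant is $132e^5/(\pi e^{2\gamma})<1966$. Optimality is shown in Remark 4.4.

(b) We may assume $p<\infty$. Put $r=d/(2p)$ and fix $t\in(r,s)$. By Sobolev's inequality, $\int V|u|^2$ is a continuous form on $H^r$. Let $b_k(\xi)=\min(|\xi|^d,k|\xi|^{2t})$. We claim that for some $k\ge1$,
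$$\int b_k|\hat u|^2d^*\xi-\int V|u|^2\ge\frac1k\|u\|_2^2\quad\text{for all }u\in H^s_0(\Omega).$$

Otherwise there are counterexamples $v_k$ with $\|v_k\|_{H^r}=1$. Since $b_k\ge b_1$, they are bounded in $H^t$. Since $\Omega$ is bounded, a subsequence converges in $H^r$ to some $v\neq0$ that vanishes a.e. outside $\Omega$. Fatou's lemma gives $\mathcal E[v]\le\int V|v|^2$. Then $v\in H_0^s(\Omega)$ and $\mathfrak q[v]\le0$, a contradiction.

Hence $\mathfrak q[u]\ge\int a|\hat u|^2d^*\xi$ with $a=(|\xi|^d-k|\xi|^{2t})_++1/k$. At infinity, $\beta/a-1/\lambda=O(|\xi|^{2t-2d})$, which is integrable because $2t<d$. So $q<\infty$, and Proposition 3.1 applies. ∎

### 3.4 Proof of Theorem 2

By (3.1), $(1+|\xi|^d)^{-1}\le C\hat W$. By (1.5), $\sup_x\int W(x-y)\,d\mu(y)\le CA$. Schur's test and duality give the trace inequality
$$\int|u|^2d\mu\le CA\big(\mathcal E[u]+\|u\|_2^2\big),$$
which defines traces by continuity. By Fatou's lemma we may assume that the $\hat u_n$ have compact support.

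The trace inequality gives $\int\rho\,d\mu\le CAN$. This bounds the integral over $\{\rho\le1\}$ and shows that $\mu\{\rho>1\}\le CAN$. For the remaining part, apply Proposition 3.1 to $1_{\{\rho>1\}}\mu$ with $a=1+|\xi|^d$. ∎

## 4. Densities and logarithmic kernels

For a bounded operator $G\ge0$ on $L^2(X)$, let
$$\mathcal D_N(G)=\Big\{\sum_{n=1}^N|u_n|^2:\ \sum_{n=1}^N|u_n\rangle\langle u_n|\le G\Big\},\qquad\mathcal D_0(G)=\{0\}.$$
These sets increase with $N$ and with $G$. For $G_\Omega=\beta T_\Omega^{-1}$, the elements of $\mathcal D_N(G_\Omega)$ are exactly the functions $\beta\rho$ of admissible families. Inequalities between densities are understood a.e.

Suppose that $G=JJ^*$, where $J:\mathcal H\to L^2(X)$ is bounded. For a finite-dimensional $F\subset\mathcal H$ with orthonormal basis $(e_j)$, put $\sigma_F=\sum|Je_j|^2$. This function lies in $\mathcal D_{\dim F}(G)$ and increases with $F$. Conversely,
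$$\text{every }\sigma\in\mathcal D_N(G)\text{ satisfies }\sigma\le\sigma_F\text{ for some $F$ with }\dim F\le N.\tag{4.1}$$
Indeed, the map $Uc=\sum c_nu_n$ satisfies $UU^*\le JJ^*$. By Douglas's lemma [Do], $U=JC$ for a contraction $C:\mathbb C^N\to\mathcal H$. Take $F=\operatorname{ran}C$, and note that $CC^*$ is at most the orthogonal projection $P_F$.

**Lemma 4.1.**

(i) *The densities of the compression of $G$ to $X'\subset X$ are the restrictions of the densities of $G$.*

(ii) *We have $\mathcal D_N(G)+\mathcal D_M(G')\subset\mathcal D_{N+M}(G+G')$. The maximum of an element of $\mathcal D_N(G)$ and an element of $\mathcal D_M(G)$ is bounded by an element of $\mathcal D_{N+M}(G)$.*

(iii) *Every $\sigma\in\mathcal D_N(G_1+G_2)$ satisfies $\sigma\le\sigma_1+\sigma_2$ for some $\sigma_i\in\mathcal D_N(G_i)$.*

(iv) *If $K\ge0$ has a continuous kernel, every $\sigma\in\mathcal D_N(K)$ satisfies $\sigma(x)\le K(x,x)$. Suppose further that points $x_1,\dots,x_m$ satisfy*
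$$\min_i\big[K(x,x)+K(x_i,x_i)-2\operatorname{Re}K(x,x_i)\big]\le\varepsilon\quad\text{for all }x\in X.$$
*Then some $\sigma\in\mathcal D_m(K)$ satisfies $\sigma(x)\ge K(x,x)-\varepsilon$.*

(v) *Let $G=\bigoplus G_i$ on a finite disjoint union $X=\bigcup X_i$. For $\phi\ge0$ and $\theta>0$,*
$$\sup_{\sigma\in\mathcal D_N(G)}\int_X\phi e^{\theta\sigma}=\max_{\sum N_i=N}\ \sum_i\ \sup_{\sigma\in\mathcal D_{N_i}(G_i)}\int_{X_i}\phi e^{\theta\sigma}.$$

*Proof.* (i) Restriction preserves the operator inequality. Conversely, if $U=1_{X'}JC$ with $C$ a contraction, extend $U$ by $JC$.

(ii) The first claim is immediate. For the second, use (4.1) and take the sum of the two subspaces.

(iii) Write $G_i=J_iJ_i^*$ and apply (4.1) with $J(f_1,f_2)=J_1f_1+J_2f_2$. Then $F\subset F_1\oplus F_2$, where $F_1,F_2$ are the coordinate projections of $F$, and $\sigma_{F_1\oplus F_2}=\sigma_{F_1}+\sigma_{F_2}$.

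(iv) Write $K(x,y)=\langle k_x,k_y\rangle$ and $Jf(x)=\langle k_x,f\rangle$. Then $\sigma_F(x)=\|k_x\|^2-\operatorname{dist}(k_x,F)^2$, which gives the upper bound. For the lower bound take $F=\operatorname{span}\{k_{x_i}\}$.

(v) The inequality $\ge$ is clear. For the converse, take $J=\bigoplus J_i$ and diagonalize the compression of $P_F$ to each summand. This gives $\sigma_F=\sum t_j|Je_j|^2$, where the $e_j$ are finitely many orthonormal vectors, each lying in one summand, $0\le t_j\le1$, and $\sum t_j\le N$. The integral is convex in $t$. The extreme points of this polytope are the $0$–$1$ vectors with at most $N$ ones, which proves the claim. ∎

Let $X$ be the closure of a bounded open set. Call a kernel on $X$ *regular* if it is a difference of two continuous positive semidefinite kernels. For example, a convolution kernel with a real integrable Fourier transform is regular.

Call $G\ge0$ *logarithmic* on $X$ if $G(x,y)-W(x-y)$ is regular. Its Robin function
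$$g(x)=w+(G-W)(x,x)=\lim_{y\to x}\big(G(x,y)+d\ln|x-y|\big)$$
is then continuous. For example, $W_{0,\eta}=W(\cdot/\eta)$ is logarithmic, with $g=w+d\ln\eta$.

**Lemma 4.2.** *Let $G,G'$ be logarithmic on $X$, with Robin functions $g,g'$, and let $\varepsilon>0$. There is $m$, independent of $N$, such that every $\sigma\in\mathcal D_N(G)$ satisfies*
$$\sigma-g\le\sigma'-g'+\varepsilon\quad\text{for some }\sigma'\in\mathcal D_{N+m}(G').$$

*Proof.* Write $G+K=G'+K'$ with $K,K'$ continuous and positive semidefinite. By compactness and Lemma 4.1(iv) and (ii), the function $\sigma+K(x,x)-\varepsilon$ is bounded by an element of $\mathcal D_{N+m}(G+K)$, for some $m=m(K,\varepsilon)$. By (iii) and (iv), that element is at most $\sigma'+K'(x,x)$ with $\sigma'\in\mathcal D_{N+m}(G')$. Finally, $K'(x,x)-K(x,x)=g(x)-g'(x)$. ∎

**Lemma 4.3.** *Let $\Omega\subset B$ be bounded open sets.*

(a) *$G_\Omega$ is logarithmic on compact subsets of $\Omega$.*

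(b) *On $\Omega$, the operator $G_B-G_\Omega$ has a continuous positive semidefinite kernel. With $\mathcal N$ the $\mathcal E$-orthogonal complement of $H^s_0(\Omega)$ in $H^s_0(B)$, its diagonal is*
$$g_B(x)-g_\Omega(x)=\beta\sup\{|u(x)|^2:\ u\in\mathcal N,\ \mathcal E[u]\le1\}.$$

(c) *Let $\Omega$ be Lipschitz, and put $\Omega_k=\{\operatorname{dist}(\cdot,\Omega)<1/k\}$. Then $g_\Omega$ is bounded above and integrable. The functions $g_{\Omega_k}$ decrease to $g_\Omega$ on $\Omega$ and to $-\infty$ on $\partial\Omega$.*

*Proof.* The operator $(-\Delta)^s$ is an elliptic pseudodifferential operator of order $d$, plus a multiplier with bounded compactly supported symbol. Interior regularity therefore gives the following fact. If $u\in H^s(\mathbb R^d)$ and $(-\Delta)^su=f$ in $\Omega$, with $f\in L^2(\Omega)$, then $u\in H^d_{\rm loc}(\Omega)\subset C^{1/2}_{\rm loc}(\Omega)$, with local bounds in terms of $\|u\|_{H^s}+\|f\|_2$. We also use that $JJ^*$ has a continuous kernel whenever $J$ maps a Hilbert space continuously into $C^{1/2}_{\rm loc}(\Omega)$.

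(a) Let $R$ be the compression of $((-\Delta)^s+1)^{-1}$ to $\Omega$. Then
$$T_\Omega^{-1}=R-\big[R-(T_\Omega+1)^{-1}\big]+\big[T_\Omega(T_\Omega+1)\big]^{-1}.$$
By (3.1), $\beta R-W$ is regular.

The first bracket equals $JJ^*$, where $J$ is restriction to $\Omega$, defined on the orthogonal complement of $H_0^s(\Omega)$ in $H^s(\mathbb R^d)$ for the form $\mathcal E+\|\cdot\|_2^2$. Functions in this complement solve $(-\Delta)^su=-u$ in $\Omega$. The last term is the square of a positive operator that maps $L^2(\Omega)$ boundedly into the domain of $T_\Omega$. Both terms thus have continuous positive semidefinite kernels on $\Omega$.

(b) On $\Omega$ we have $G_B-G_\Omega=\beta JJ^*$, where $J$ is restriction from $\mathcal N$ to $\Omega$. Functions in $\mathcal N$ solve $(-\Delta)^su=0$ in $\Omega$, so the kernel is continuous. Its diagonal is $\beta$ times the squared norm of evaluation on $\mathcal N$.

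(c) Take for $B$ a ball containing $\overline{\Omega_1}$. By (b) and scaling,
$$d\ln\operatorname{dist}(x,\partial\Omega)-C\le g_\Omega(x)\le g_B(x).$$
This proves the first claim.

Let $\mathcal N_k$ be the complement of $H^s_0(\Omega_k)$ in $H^s_0(B)$. Since $|\partial\Omega|=0$, we have $\bigcap_k H^s_0(\Omega_k)=H^s_0(\Omega)$. So the spaces $\mathcal N_k$ increase, and their union is dense in $\mathcal N$. By (b), $g_{\Omega_k}$ decreases, and it converges to $g_\Omega$ on $\Omega$.

Now let $x\in\partial\Omega$. For small $r$ there is a closed ball $D\subset B(x,r)\setminus\overline\Omega$ of radius $cr$. The function $u=T_B^{-1}(1_D/|D|)$ lies in $\mathcal N_k$ for large $k$. By (a),
$$\beta u(x)\ge d\ln(1/r)-C,\qquad\beta\mathcal E[u]\le d\ln(1/r)+C.\tag{4.2}$$
By (b), $\lim_k(g_B-g_{\Omega_k})(x)\ge d\ln(1/r)-C'$. Let $r\to0$. ∎

**Remark 4.4 (optimality in Theorem 1).** Take a ball $B\subset\Omega$ and a concentric ball $D$ of small radius $r$. Then (4.2) holds for $u=T_B^{-1}(1_D/|D|)$ and all $x\in D$. Hence $\int e^{\theta\beta|u|^2/\mathcal E[u]}\ge cr^{d(1-\theta)}$, which is unbounded if $\theta>1$. The linear growth in $N$ is optimal by Theorem 3 applied to $B$.

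## 5. Proof of Theorem 3

Fix $\theta\in(0,1]$. For a bounded function $\phi\ge0$ supported in $X$ and a logarithmic kernel $G$ on $X$, put
$$Z_N(\phi;G)=\sup_{\sigma\in\mathcal D_N(G)}\int\phi\,e^{\theta(\sigma-g)}.$$
Let $\overline Z(\phi)$ and $\underline Z(\phi)$ be the upper and lower limits of $N^{-\theta}Z_N(\phi;G)$. By Lemmas 4.2 and 4.1(i), they depend neither on $G$ nor on $X$. Both are monotone and translation invariant, and $\overline Z$ is subadditive.

Dilating a kernel by a factor $\ell$ adds $d\ln\ell$ to its Robin function. So dilating $\phi$ by $\ell$ multiplies both limits by $\ell^{d(1-\theta)}$.

By Lemma 4.1(i) and Proposition 3.1 with $a=\beta/\hat W$, every $\sigma\in\mathcal D_N(W)$ satisfies $\int_Ee^\sigma\le e(|E|+2^{d+3}N)$ for bounded measurable $E$. By Hölder's inequality,
$$\overline Z(1_E)\le C|E|^{1-\theta}.\tag{5.1}$$

**Step 1: the unit cube $Q$.** Fix $\varepsilon,\eta\in(0,1)$, an integer $M\ge1$, and $\sigma\in\mathcal D_M(W_{0,\eta})$ on $Q$. For $k\ge1$ put $\ell=k^{-1}(1+\sqrt d\,\eta)^{-1}$. The $k^d$ cubes
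$$Q_j=j/k+\ell Q,\qquad j\in\{0,\dots,k-1\}^d,$$
lie in $Q$ and have mutual distances at least $\sqrt d\,\eta\ell$. On their union write $W=W_{0,\eta\ell}+W_{\eta\ell,1}$.

The first kernel is a direct sum over the cubes. Hence the rescaled copies of $\sigma$ form an element of $\mathcal D_{k^dM}(W_{0,\eta\ell})$. The second kernel satisfies
$$W_{\eta\ell,1}(0)=-d\ln(\eta\ell),\qquad W_{\eta\ell,1}(0)-W_{\eta\ell,1}(x)\le d^{3/2}|x|/(\eta\ell).$$
So Lemma 4.1(iv) applies to it with $m=m(d,\varepsilon,\eta)$ points in each cube. By Lemma 4.1(i) and (ii), there is $\sigma'\in\mathcal D_{k^d(M+m)}(W)$ with
$$\sigma'(j/k+\ell x)-w\ge\sigma(x)-(w+d\ln\eta)-d\ln\ell-\varepsilon\qquad(x\in Q).$$

Exponentiate, integrate, and let $k\to\infty$. Since $Z_N$ increases with $N$, we obtain
$$\underline Z(1_Q)\ge\frac{e^{-\varepsilon}}{(1+\sqrt d\,\eta)^d\,(M+m)^\theta}\int_Qe^{\theta(\sigma-w-d\ln\eta)}.\tag{5.2}$$
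Take the supremum over $\sigma$, then the upper limit as $M\to\infty$, and then let $\varepsilon,\eta\to0$. This gives $\underline Z(1_Q)\ge\overline Z(1_Q)$. We define $\kappa(\theta)^\theta$ to be the common value. It is finite by (5.1) and positive by (5.2).

By Hölder's inequality, $\kappa$ is nondecreasing and $\theta\ln\kappa(\theta)$ is convex. Moreover, $\kappa(\theta)^\theta$ is the supremum of the right sides of (5.2), each of which is continuous in $\theta$. So $\kappa$ is lower semicontinuous. Together these facts give continuity on $(0,1]$.

**Step 2: weights.** Let $\phi\ge0$ be bounded and continuous on a bounded open set $U$, and zero elsewhere. We claim that
$$\underline Z(\phi)=\overline Z(\phi)=\kappa(\theta)^\theta\|\phi\|_{1/(1-\theta)},\tag{5.3}$$
where the norm is the supremum norm if $\theta=1$.

Consider first a step function $\sum\phi_i1_{Q_i}$ on finitely many disjoint closed cubes. For small $\eta$, the kernel $W_{0,\eta}$ is a direct sum over these cubes. By Lemma 4.1(v), Step 1 and scaling, both limits equal
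$$\kappa(\theta)^\theta\max_{t_i\ge0,\ \sum t_i=1}\ \sum_i\phi_i|Q_i|^{1-\theta}t_i^\theta.$$
By Hölder's inequality and its equality case, this is the right side of (5.3).

For general $\phi$ and $\theta<1$, cover all but measure $\varepsilon$ of $U$ by finitely many disjoint closed cubes in $U$, on each of which $\phi$ oscillates by at most $\varepsilon$. Bound the remainder by (5.1), and let $\varepsilon\to0$. For $\theta=1$, use
$$(\|\phi\|_\infty-\varepsilon)1_{Q'}\le\phi\le\|\phi\|_\infty1_{Q''}$$
with a small cube $Q'$ and a large cube $Q''$. This proves (5.3).

**Step 3: domains.** We have $S_N(\theta)=\sup_{\sigma\in\mathcal D_N(G_\Omega)}\int_\Omega e^{\theta\sigma}$. Apply (5.3) with $G=G_\Omega$ and $\phi=e^{\theta g_\Omega}1_U$, where $U\Subset\Omega$, and let $U$ exhaust $\Omega$. This gives
$$\liminf N^{-\theta}S_N(\theta)\ge\kappa(\theta)^\theta\|e^{\theta g_\Omega}\|_{L^{1/(1-\theta)}(\Omega)}.$$

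On the other hand, $G_\Omega\le G_{\Omega_k}$ on $L^2(\Omega)$, and $G_{\Omega_k}$ is logarithmic on $\overline\Omega$. Hence
$$\limsup N^{-\theta}S_N(\theta)\le\kappa(\theta)^\theta\|e^{\theta g_{\Omega_k}}\|_{L^{1/(1-\theta)}(\Omega)}.$$
By Lemma 4.3(c), the continuous functions $e^{g_{\Omega_k}}$ decrease to $e^{g_\Omega}1_\Omega$ on the compact set $\overline\Omega$. Their integral norms converge by dominated convergence, and their maxima converge by compactness. Letting $k\to\infty$ proves Theorem 3. ∎

## 6. Proof of Theorem 4

### 6.1 Plane waves

On $\mathbb T=\mathbb R^d/\mathbb Z^d$ put $\lambda_k=\lambda(2\pi k)=\omega_d|k|^d$. Then $\#\{k:\lambda_k<t\}=t+o(t)$. Let $P$ be the Fourier multiplier with eigenvalues $P_0=1$ and $P_k=1/\lambda_k$ for $k\ne0$.

Let $Q'=[0,\ell]^d$ with $\ell<1$, and choose $\eta$ with $\sqrt d\,\eta<1-\ell$. The periodization of $W_{0,\eta}$ has Fourier coefficients $\hat W_{0,\eta}(2\pi k)$, and as a kernel it agrees with $W_{0,\eta}$ on $Q'\times Q'$. By (3.1), the real numbers $P_k-\hat W_{0,\eta}(2\pi k)$ are absolutely summable. So $P$ is logarithmic on $Q'$, with the constant Robin function
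$$g_P=w+d\ln\eta+\sum_k\big(P_k-\hat W_{0,\eta}(2\pi k)\big).$$

We claim that
$$\Sigma_N:=\sum_{\lambda_k<N}P_k=\ln(\kappa_{\rm sc}N)+g_P+o(1).\tag{6.1}$$
Take $\varphi\in C_c^\infty$ with $\int\varphi=1$, and put $R=(\beta N)^{1/d}$. For large $R$, the convolution of $W_{0,\eta}$ with $R^d\varphi(R\,\cdot)$ is supported in the open unit ball. Poisson summation therefore gives
$$\sum_k\hat W_{0,\eta}(2\pi k)\,\hat\varphi(2\pi k/R)=\int\hat W_{0,\eta}(\xi)\,\hat\varphi(\xi/R)\,d^*\xi.$$

Replace $\hat\varphi$ by $1_{|\xi|<1}$ on both sides. The difference $1_{|\xi|<1}-\hat\varphi$ is $O(|\xi|)$ at the origin and decays rapidly. By (3.1) and dominated convergence, applied to a Riemann sum on the left, the changes on the two sides tend to the same limit $\int\lambda^{-1}(1_{|\xi|<1}-\hat\varphi)\,d^*\xi$. Thus, by (3.3) and scaling,
$$\sum_{\lambda_k<N}\hat W_{0,\eta}(2\pi k)=\ln(\kappa_{\rm sc}N)+w+d\ln\eta+o(1),$$
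which proves (6.1).

The $N+o(N)$ functions $P_k^{1/2}e^{2\pi ik\cdot x}$ with $\lambda_k<N$ have the constant density $\Sigma_N$. Use this with $N$ reduced by a small fixed proportion and with $\ell$ close to $1$. Rescaling and applying Lemma 4.2, we obtain the following statement.

*For every logarithmic kernel $G$ on a cube $Q$, every $\varepsilon>0$ and all large $N$, there is $\sigma\in\mathcal D_N(G)$ with*
$$\sigma-g\ge\ln(\kappa_{\rm sc}N/|Q|)-\varepsilon\quad\text{on }Q.\tag{6.2}$$

In particular, $\kappa(\theta)\ge\kappa_{\rm sc}$ for all $\theta$.

### 6.2 Plane waves are optimal for small exponents

**Lemma 6.1.** *There are $\theta_0>0$ and $C$, depending only on $d$, such that for $0<\theta\le\theta_0$,*
$$\limsup_{N\to\infty}\ \sup_{\sigma\in\mathcal D_N(P)}\int_{\mathbb T}e^{\theta(\sigma-\Sigma_N)}\le\begin{cases}1,&d\ge2,\\1+C\theta^2,&d=1.\end{cases}$$

*Proof.* Fix $\varepsilon\in(0,1/4)$, and let $N$ be large depending on $\varepsilon$. All constants below depend only on $d$, and all $o(1)$ terms are uniform in $\sigma$.

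**Reduction.** Put $x_k=\max(\lambda_k/N,\frac12)$, and let $M$ be the multiplier with $M_k=1/(Nx_k)$. Then $M_k\le P_k$, with equality when $\lambda_k\ge N/2$. For an operator $B$ of finite rank, let $\varrho[B]$ be the diagonal of the kernel of $M^{1/2}BM^{1/2}$. Let $\Pi$ be the projection onto the modes with $\lambda_k<N$. Then $\varrho[\Pi]\le3$.

By Lemma 4.1(iii), (iv) and (4.1), there is an orthogonal projection $\Gamma$ of rank at most $N$ with $\sigma\le\varrho[\Gamma]+\sum_k(P_k-M_k)$. Equivalently,
$$\sigma-\Sigma_N\le h:=\varrho[Y],\qquad Y=\Gamma-\Pi.$$
Put
$$Y_+=\Pi^\perp\Gamma\Pi^\perp,\qquad Y_-=\Pi(1-\Gamma)\Pi,\qquad\varrho_\pm=\varrho[Y_\pm],\qquad\varrho_0=\varrho[\Pi^\perp\Gamma\Pi].$$
Then $0\le Y_\pm\le1$ and $Y^2=Y_++Y_-$. Moreover,
$$h=\varrho_+-\varrho_-+2\operatorname{Re}\varrho_0,\qquad0\le\varrho_-\le3,\qquad|\varrho_0|^2\le3\varrho_+,\tag{6.3}$$
where the last bound follows from the Cauchy–Schwarz inequality.

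Let $D=\operatorname{Tr}(|M-1/N|\,Y^2)$. The operator $M-1/N$ is nonnegative on the range of $\Pi$ and nonpositive on its complement. Therefore
$$\int_{\mathbb T}h=\operatorname{Tr}(MY)=-D+\frac1N\operatorname{Tr}Y\le-D+o(1).\tag{6.4}$$
Let $v$ be the multiplier with $v_k=|x_k-1|+\varepsilon$. We have $|M_k-1/N|=|x_k-1|M_k$, $M\le2/N$ and $\operatorname{Tr}Y^2\le2N+o(N)$. Hence
$$\operatorname{Tr}(vMY^2)\le D+5\varepsilon.\tag{6.5}$$

**Diagonal blocks.** For all $t>0$,
$$n(t):=\sum_{v_k\le t}M_k\le C_1\ln(1+t).$$
Indeed, the sum is empty for $t<\varepsilon$. For $\varepsilon\le t\le1/4$ it has at most $3tN$ terms. For $t>1/4$ the bound follows by dyadic summation.

We now use Rumin's argument. Let $E_t$ be the projection onto the modes with $v_k>t$. The triangle inequality and $0\le Y_\pm\le1$ give
$$\sqrt{\varrho_\pm}\le\sqrt{\varrho[E_tY_\pm E_t]}+\sqrt{n(t)}.$$
Put $c=1/(4C_1)$. Then $\varrho[E_tY_\pm E_t]\ge\varrho_\pm/4$ wherever $t\le e^{c\varrho_\pm}-1$. Integrating in $t$ and $x$, we get
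$$\int_{\mathbb T}\varrho_\pm(e^{c\varrho_\pm}-1)\le4\operatorname{Tr}(vMY_\pm)\le4(D+5\varepsilon).\tag{6.6}$$

**Off-diagonal block.** If $d=1$, we only use
$$\int|\varrho_0|^2\le3\operatorname{Tr}(MY_+)\le3.$$

Let $d\ge2$. Parseval's identity and the Cauchy–Schwarz inequality give
$$\int|\varrho_0|^2=\sum_j\Big|\sum_{k:\,\lambda_k<N\le\lambda_{k+j}}\sqrt{M_kM_{k+j}}\;Y_{k+j,k}\Big|^2\le\Big(\sup_j\Xi_j\Big)\operatorname{Tr}(vMY^2),$$
where
$$\Xi_j=\sum_{k:\,\lambda_k<N\le\lambda_{k+j}}\frac{M_kM_{k+j}}{v_kM_k+v_{k+j}M_{k+j}}\le\frac2N\sum_{k:\,\lambda_k<N\le\lambda_{k+j}}\frac1{v_k+v_{k+j}}.$$
Define $r$ by $\omega_dr^d=N$. Since $d\ge2$, for $|k|<r\le|l|$ we have
$$2(v_k+v_l)\ge|l/r|^d-|k/r|^d+\varepsilon\ge|l/r|^2-|k/r|^2+\varepsilon.$$

If $|j|\ge3r$, the right side is at least $3$ for $l=k+j$, so $\Xi_j\le C$. If $|j|<3r$, we obtain a Riemann sum. For fixed $\varepsilon$, its integrand is uniformly Lipschitz on a region bounded by two unit spheres. So, uniformly in $\zeta=j/r$,
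$$\Xi_j\le\frac4{\omega_d}\int_{|\xi|<1\le|\xi+\zeta|}\frac{d\xi}{|\xi+\zeta|^2-|\xi|^2}+o(1).$$

To bound the integral, take $\zeta$ along the first axis. The denominator $b=2|\zeta|\xi_1+|\zeta|^2$ then depends only on $\xi_1$. With $a=1-\xi_1^2$, the slice at $\xi_1$ has volume
$$\omega_{d-1}\big(a^{(d-1)/2}-(a-b)_+^{(d-1)/2}\big)\le Cb\,a^{(d-3)/2}.$$
So the integral is at most $C\int_{-1}^1(1-\xi_1^2)^{(d-3)/2}d\xi_1$, which is finite for $d\ge2$. By (6.5),
$$\int|\varrho_0|^2\le C(D+\varepsilon)\qquad(d\ge2).\tag{6.7}$$

**Conclusion.** By (6.3), $|h|\le2\varrho_++6$. Treating the cases $\varrho_+\le1$ and $\varrho_+>1$ separately, we find for $\theta\le c/4$ that
$$h^2e^{\theta|h|}\le C\Big(\sum_\pm\varrho_\pm(e^{c\varrho_\pm}-1)+|\varrho_0|^2\Big).$$
Now use $e^{\theta h}\le1+\theta h+\theta^2h^2e^{\theta|h|}$ together with (6.4), (6.6) and (6.7). For $d\ge2$ this gives
$$\int_{\mathbb T}e^{\theta h}\le1-\theta D+C_2\theta^2(D+\varepsilon)+o(1).$$
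For $d=1$ the same bound holds with an additional term $C\theta^2$. Take $\theta_0=\min(1,c/4,1/C_2)$, so that the terms containing $D$ have a nonpositive sum. Let $N\to\infty$, and then $\varepsilon\to0$. ∎

**Proof of Theorem 4(a) and (b).** Apply (5.3) to the kernel $P$ on $Q'$, and use (6.1). This shows that $\kappa(\theta)^\theta|Q'|^{1-\theta}$ is at most $\kappa_{\rm sc}^\theta$ times the bound in Lemma 6.1. Let $|Q'|\to1$. For $\theta\le\theta_0$ we obtain $\kappa(\theta)\le\kappa_{\rm sc}$ if $d\ge2$, and $\kappa(\theta)\le e^{C\theta}\kappa_{\rm sc}$ if $d=1$. The lower bound $\kappa\ge\kappa_{\rm sc}$ was proved in Section 6.1. ∎

### 6.3 Radial families beat plane waves at the critical exponent

Let $\Omega$ be the unit disc. Then $e^{g_\Omega(x)}=(1-|x|^2)^2$, so Theorem 3 gives $\kappa(1)=\lim S_N(1)/N$. Put $L=\pi^2N$ and $k_n=(n-\frac12)\pi/L$, and define
$$v_n(t)=\sqrt{2/L}\;\frac{\sin(k_n\min(t,L))}{k_n},\qquad u_n(x)=\frac{v_n(-2\ln|x|)}{\sqrt{4\pi}}.$$
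Then $u_n\in H_0^1(\Omega)$ and $\int\nabla u_n\cdot\nabla u_m=\int_0^Lv_n'v_m'=\delta_{nm}$.

We have $\int_0^Lv_n^2=k_n^{-2}$ and $\sum_{n\ge1}k_n^{-2}=L^2/2$. Hence
$$\frac1L\int_0^L\Big(\sum_{n\le N}v_n^2-t\Big)dt=-\frac L{\pi^2}\sum_{n>N}\frac1{(n-1/2)^2}\ge-\frac L{\pi^2N}=-1.$$
By Jensen's inequality,
$$S_N(1)\ge\pi\int_0^L\exp\Big(\sum_{n\le N}v_n^2-t\Big)dt\ge\frac{\pi L}e=\frac{\pi^3}eN.$$
Thus $\kappa(1)\ge\pi^3/e$. Since $\kappa$ is continuous and nondecreasing, the existence of $\theta_c$ follows from part (b). This proves Theorem 4(c). ∎

## 7. Proof of Theorem 5

Put
$$\Phi_N(\theta)=\frac1\theta\ln\frac{S_N(\theta)}{|\Omega|}-\ln N.$$
We show that $\Phi_N(\theta_N)\to c_\Omega$ for every positive sequence $\theta_N\to0$. Theorem 5 is the case $\theta_N=\alpha/(\beta\ln N)$.

**Upper bound.** By Hölder's inequality, $\Phi_N$ is nondecreasing in $\theta$. For fixed $\theta\in(0,1)$ and $r=\theta/(1-\theta)$, Theorem 3 therefore gives
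$$\limsup\Phi_N(\theta_N)\le\ln\frac{\kappa(\theta)}{|\Omega|}+\frac1r\ln\Big(\frac1{|\Omega|}\int_\Omega e^{rg_\Omega}\Big).$$
As $\theta\to0$, the right side tends to $c_\Omega$, by Theorem 4(a) and Lemma 4.3(c).

**Lower bound.** Cover $\overline\Omega$ by finitely many closed cubes $Q_i$ with $\sum|Q_i|\le e^\varepsilon|\Omega|$. Let $B$ be an open ball containing them. Apply (6.2) to $G_B$ on each $Q_i$, with
$$N_i=\Big\lfloor N|Q_i|\Big/\sum_j|Q_j|\Big\rfloor$$
functions. By Lemma 4.1(i) and (ii), for large $N$ there is $\sigma_B\in\mathcal D_N(G_B)$ with
$$\sigma_B\ge g_B+\ln(\kappa_{\rm sc}N/|\Omega|)-3\varepsilon\quad\text{on }\Omega.$$

On $\Omega$ write $G_B=G_\Omega+(G_B-G_\Omega)$. By Lemma 4.3(b) and Lemma 4.1(iii), (iv), there is $\sigma\in\mathcal D_N(G_\Omega)$ with
$$\sigma\ge\sigma_B-(g_B-g_\Omega)\ge g_\Omega+\ln(\kappa_{\rm sc}N/|\Omega|)-3\varepsilon.$$
By Jensen's inequality,
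$$\Phi_N(\theta_N)\ge\frac1{|\Omega|}\int_\Omega\sigma-\ln N\ge c_\Omega-3\varepsilon.$$
Since $\varepsilon$ is arbitrary, the proof is complete. ∎
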